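\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tu}{\tilde u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Optimal regularity for the $L^p$ Minkowski problem for $-1<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex bodies in $\R^{n+1}$ which solve the $L^p$ Minkowski problem $u^{1-p}\det(\nabla^2u+uI)=f$ on $\Sn$, where $f$ is positive and smooth and the origin may lie on the boundary. Let $-1<p<1$ and $p\geq 2-n$. We prove that a solution with at most one supporting hyperplane through the origin has a boundary of class $C^{1,\frac{1}{n+p-1}}$, and that such a solution always exists. The exponent is optimal by an example of Choi, Kim and Lee. The result covers the logarithmic Minkowski problem in every dimension $n\geq2$. The main tool is a weighted gradient estimate for the height of the boundary over a supporting hyperplane.
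\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
\subsection{The $L^p$ Minkowski problem}
Let $n\geq2$ and let $K\subset\R^{n+1}$ be a convex body containing the origin $o$. Write $u(x)=\max_{X\in K}\ip Xx$ for its support function, $S_K$ for its surface area measure and $\mu$ for the standard measure on $\Sn$. Given $p<1$ and a positive function $f$, we call $K$ a \emph{solution} of the $L^p$ Minkowski problem if
\begin{equation}\label{lp}
u^{1-p}\,dS_K=f\,d\mu\quad\text{on }\Sn .
\end{equation}
Where $u$ is positive and smooth, the principal radii of curvature are the eigenvalues of $b_{ij}=u_{ij}+u\delta_{ij}$, and \eqref{lp} reads
\begin{equation*}
\det(\nabla^2u+uI)=fu^{p-1}.
\end{equation*}
The problem was introduced by Lutwak \cite{L93}. The case $p=0$ is the logarithmic Minkowski problem \cite{BLYZ13}. Solutions exist for $-n-1<p<1$ by the work of Chou and Wang \cite{CW06}; see \cite{BBCY19,CLZ17,CLZ19} for more general data.

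Suppose that $f$ is smooth. If $o$ is an interior point of $K$, then $\partial K$ is smooth by Caffarelli's theory \cite{C90a,C90b}. For $1-n<p<1$, however, the origin can lie on $\partial K$, and $K$ can have a flat side through it. Chou and Wang obtained $C^1$ and $C^{1,\gamma}$ results, for some $\gamma>0$, under a more restrictive notion of solution which excludes flat sides. For \eqref{lp}, Bianchi, B\"or\"oczky and Colesanti \cite{BBC20} proved that $\partial K$ is $C^1$ if $p<3-n$, or if $K$ has at most one supporting hyperplane through $o$. Choi, Kim and Lee then determined when the curvature is bounded.

\begin{thmA}[\cite{CKL24}]
If $p\leq 2-n$ and $f$ is positive and smooth, then every solution of \eqref{lp} has a $C^{1,1}$ boundary. For each $2-n\leq p<1$ there are a positive smooth $f$ and a solution whose boundary is of class $C^{1,\frac1{n+p-1}}$ and no better.
\end{thmA}

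This leaves open the optimal regularity for $2-n<p<1$, a range which contains the logarithmic problem for all $n\geq3$. We show that for $p>-1$ the exponent of the example in Theorem A is the correct one. Throughout, $\nu$ denotes the outer unit normal of $\partial K$.

\begin{thm}\label{main-1}
Let $n\geq2$, $-1<p<1$ and $p\geq2-n$, and let $f$ be a positive smooth function on $\Sn$. Let $K$ be a solution of \eqref{lp} with at most one supporting hyperplane through the origin. Then $\partial K$ is of class $C^{1,\frac1{n+p-1}}$, and
\begin{equation}\label{holder}
|\nu(X)-\nu(Y)|\leq C|X-Y|^{\frac1{n+p-1}}\quad\text{for all }X,Y\in\partial K .
\end{equation}
The constant $C$ depends only on $n$, $p$ and upper bounds for $\diam K$ and $\|\log f\|_{C^1}$.
\end{thm}

The hypothesis on the origin is necessary for $\partial K$ to be $C^1$. The next theorem describes when it holds.

\begin{thm}\label{main-2}
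Let $n$ and $p$ be as in Theorem \ref{main-1}.
\begin{enumerate}
\item[(i)] For every positive smooth $f$, some solution of \eqref{lp} satisfies the hypothesis of Theorem \ref{main-1}.
\item[(ii)] If $p\leq3-n$, then every solution satisfies it.
\item[(iii)] If $p>3-n$, then there are a positive smooth $f$ and a solution which does not satisfy it.
\end{enumerate}
\end{thm}

\begin{rem}
Parts (ii) and (iii) are included only to show the scope of Theorem \ref{main-1}. Except at $p=3-n$, part (ii) is due to \cite{BBC20}.
\end{rem}

\begin{cor}\label{cor1}
Let $f$ be positive and smooth. For every $n\geq2$ the logarithmic Minkowski problem has a solution of class $C^{1,\frac1{n-1}}$, and all its $C^1$ solutions belong to this class. In $\R^4$ all its solutions are $C^{1,\frac12}$. In $\R^3$ all solutions of \eqref{lp} with $0<p<1$ are $C^{1,\frac1{1+p}}$. None of these exponents can be increased.
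\end{cor}

\begin{rem}\label{rem-range}
For $n=2$ and $n=3$, Theorem \ref{main-1} covers the whole range $2-n<p<1$. For $n\geq4$ and $2-n<p\leq-1$ we do not prove \eqref{holder} for all pairs of points. In that range we obtain it only when one of the two points lies on the supporting hyperplane through the origin (Corollary \ref{pointwise}). The assumption $p>-1$ enters the proof of Theorem \ref{main-1} only through Lemma \ref{interior}.
\end{rem}

Our method comes from the weighted gradient estimate $|\nabla u|^2\leq Cu^\gamma$. Zhang \cite{Z23} proved it along an anisotropic expanding flow and derived from it a lower bound of the support function, building on the elliptic estimate of Guan and Xia \cite{GX18}; see also \cite{HL13,HI24}. In that form the estimate is false for \eqref{lp}, since $|\nabla u|$ does not tend to zero at the normal of a flat side. We therefore exchange the roles of points and normals. If $\partial K$ is the graph of a function $w\geq0$ over a supporting hyperplane through $o$, our estimate reads
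\begin{equation*}
|Dw|^2\leq Cw^{\frac2{n+p}} .
\end{equation*}
This is a Lipschitz bound for the pressure, a quantity familiar from the Gauss curvature flow with flat sides \cite{DL04}.

There are two further difficulties. First, the exponent is critical, so the leading terms in the maximum principle cancel. We also need the estimate for supporting hyperplanes which do not contain $o$, and these produce an additional term of the wrong sign. Both problems are handled by bounded changes of the weights, which leave the exponent intact. Second, nothing is known in advance about the shape of the flat side or the position of $o$ in it, so the natural neighbourhoods for interior estimates may be arbitrarily eccentric. We work with sections, and use a barrier to show that the interior estimates reach exactly the scale at which the gradient estimate takes over.

Section \ref{sec:2} recalls the facts we need on Monge--Amp\`ere equations and computes some identities for the linearised operator. Section \ref{sec:3} contains the gradient estimate and a lower bound of the support function. The sections of $u$ are estimated in Section \ref{sec:4}. Theorems \ref{main-1} and \ref{main-2} are proved in Sections \ref{sec:5} and \ref{sec:6}.

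\section{Preliminaries}\label{sec:2}
We extend $u$ to $\R^{n+1}$ with homogeneity one and put
\begin{equation*}
\beta=1-p,\qquad q=n+p=n+1-\beta,\qquad Z=\{x\in\Sn:u(x)=0\}.
\end{equation*}
Thus $Z$ is the set of unit normals of the supporting hyperplanes through $o$. For $z\in\Sn$ and $X\in\partial K$, let
\begin{equation*}
W_z(X)=u(z)-\ip Xz\geq0
\end{equation*}
be the distance from $X$ to the supporting hyperplane with normal $z$. For a solution of \eqref{lp} we fix $\Lambda\geq1$ with $\max u\leq\Lambda$ and $\|\log f\|_{C^1}\leq\Lambda$.

\subsection{Monge--Amp\`ere equations}
Given $x_0\in\Sn$, we use the chart
\begin{equation*}
z(y)=\frac{x_0+y}{\sqrt{1+|y|^2}},\qquad v(y)=u(x_0+y),\qquad y\in x_0^\perp\cong\R^n .
\end{equation*}
If $K$ solves \eqref{lp}, then on $\{v>0\}$ we have, in the sense of Aleksandrov,
\begin{equation}\label{chart}
\det D^2v=Fv^{-\beta},\qquad F(y)=(1+|y|^2)^{-\frac{n+1+p}2}f(z(y)).
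\end{equation}

\begin{lem}\label{known}
Let $p<1$ and let $K$ solve \eqref{lp}, with $f$ bounded between positive constants.
\begin{enumerate}
\item[(i)] If a point of $\partial K$ has more than one unit normal, then all its unit normals lie in $Z$. In particular, $\partial K$ is $C^1$ if and only if $Z$ has at most one point.
\item[(ii)] If $f(x)=G(x,u(x))$ on $\Sn\setminus Z$, where $G$ is smooth on $\Sn\times(0,\infty)$, then $u$ is smooth and $(b_{ij})>0$ on $\Sn\setminus Z$.
\end{enumerate}
\end{lem}
Part (i) is \cite[Theorem 1.1]{BBC20}, and it rests on \cite{C90a}. It says that $v$ is strictly convex where it is positive, so (ii) follows from \cite{C90b} and the Schauder theory. We also need Aleksandrov's maximum principle and Caffarelli's interior $C^{2,\alpha}$ estimate in the following form; see \cite{C90b,F17,G16}.

\begin{lem}\label{caff}
Let $\Omega\subset B_n(0)\subset\R^n$ be a convex domain which contains a ball of radius $\frac12$. Let $V\in C(\overline\Omega)\cap C^2(\Omega)$ be convex, with $\det D^2V=G$ in $\Omega$ and $V=0$ on $\partial\Omega$.
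\begin{enumerate}
\item[(i)] We have $|V(y)|^n\leq C_n\dist(y,\partial\Omega)\sup G$.
\item[(ii)] If $C_0^{-1}\leq G\leq C_0$ and $G$ is $C_0$-Lipschitz, then $D^2V\geq c(n,C_0)I$ on $\{V\leq\frac12\min V\}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{inradius}
A solution of \eqref{lp} contains a ball of radius $r=r(n,p,\Lambda)>0$.
\end{lem}
\begin{proof}
Let $R=\max u=u(x_1)$. From $\int f\,d\mu\leq R^{1-p}|\partial K|\leq CR^{n+1-p}$ we get $R\geq c$. Moreover $R\ip x{x_1}_+\leq u(x)\leq\Lambda$. Hence $(n+1)|K|=\int_{\{u>0\}}u^pf\,d\mu\geq c$ for either sign of $p$. Since $K\subset \overline B_\Lambda(o)$, the inradius is bounded from below.
\end{proof}

\subsection{The linearised operator}
For later use we allow a more general right hand side. In this subsection and in Section \ref{sec:3} we assume that $2-n\leq p<1$, so that $q\geq2$, and that the following condition holds.

\medskip
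\noindent\textbf{(H)} \emph{The boundary $\partial K$ is $C^1$, $o\in K$ and $B_r(X_c)\subset K\subset\overline B_\Lambda(o)$. On $\Sn\setminus Z$ the function $u$ is smooth, $(b_{ij})>0$ and $\det(b_{ij})=f\psi(u)$. Here $f$ and $\psi$ are positive and smooth, $|\nabla\log f|\leq\Lambda$, and}
\begin{equation*}
\beta\leq\beta_\psi(t):=-\frac{t\psi'(t)}{\psi(t)}\leq n+1\quad\text{for }t>0 .
\end{equation*}

By Lemmas \ref{known} and \ref{inradius}, a solution of \eqref{lp} with smooth $f$ and with at most one point in $Z$ satisfies (H) with $\psi(t)=t^{-\beta}$. The letters $c$ and $C$ denote positive constants depending only on $n,p,r,\Lambda$.

Fix $z\in\Sn$. On $\Sn\setminus Z$ we regard $X=\nabla u+ux$ and $W=W_z(X)$ as functions of $x$. Put
\begin{equation*}
\tu=u-\ip{X_c}x,\qquad\tau=\ip xz,\qquad\ell=|x-z|,\qquad\sigma=\frac{1-\tau}{\tu}=\frac{\ell^2}{2\tu}.
\end{equation*}
Then $r\leq\tu\leq2\Lambda$, and $\tu$ is $2\Lambda$-Lipschitz. The division by $\tu$ is a device of Tso \cite{T85}. Here it allows us to treat normals which make an obtuse angle with $z$. Let $(b^{ij})$ be the inverse of $(b_{ij})$, and define
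\begin{equation*}
\ip{\nabla\varphi}{\nabla\phi}_b=b^{ij}\varphi_i\phi_j,\qquad \cL\varphi=b^{ij}\varphi_{ij}+\frac2{\tu}\ip{\nabla\tu}{\nabla\varphi}_b .
\end{equation*}

\begin{lem}\label{identities}
On $\Sn\setminus Z$ we have
\begin{align}
\cL W&\leq q-1+\beta_\psi(u)\frac{u(z)-W}{u}+C\ell,\label{LW}\\
\tu\,\cL\sigma&=\tr b^{-1}-n\sigma,\label{Ls}\\
\ip{\nabla W}{\nabla\sigma}_b&=\sigma\Theta,\quad\text{where }\Theta=1+\frac{\tu(z)-W}{\tu},\label{cross}\\
\tu|\nabla\sigma|^2&\leq2\sigma(1+C\ell).\label{grads}
\end{align}
\end{lem}
\begin{proof}
We have $\nabla_iX=b_{ij}e_j$ and $\tau_{ij}=-\tau\delta_{ij}$. By the Codazzi equation,
\begin{equation*}
W_i=-b_{ij}\tau_j,\qquad W_{ij}=-b_{ijk}\tau_k+\tau b_{ij}.
\end{equation*}
Differentiating the equation in (H) gives $b^{ij}b_{ijk}=(\log f)_k-\beta_\psi u_k/u$. Also
\begin{equation}\label{utau}
\ip{\nabla u}{\nabla\tau}=u(z)-W-u\tau,\qquad\ip{\nabla\tu}{\nabla\tau}=\tu(z)-W-\tu\tau .
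\end{equation}
It follows that
\begin{equation*}
\cL W=(n-\beta_\psi)\tau+\beta_\psi\frac{u(z)-W}u-\ip{\nabla\log f+2\nabla\log\tu}{\nabla\tau}.
\end{equation*}
Since $|\nabla\tau|\leq\ell$, $1-\tau\leq\ell$ and $n-\beta_\psi\leq q-1$, we obtain \eqref{LW}.

Apply $b^{ij}\nabla^2_{ij}$ to the identity $\sigma\tu=1-\tau$ and use $\tu_{ij}=b_{ij}-\tu\delta_{ij}$. This gives
\begin{equation*}
\tu\,\cL\sigma+\sigma(n-\tu\tr b^{-1})=\tau\tr b^{-1},
\end{equation*}
which is \eqref{Ls}. Finally $\tu\nabla\sigma=-\nabla\tau-\sigma\nabla\tu$. Hence $\tu|\nabla\sigma|\leq\ell+C\ell^2$, and \eqref{grads} follows. Using $|\nabla\tau|^2=\sigma\tu(1+\tau)$ and \eqref{utau}, we also find
\begin{equation*}
\tu\ip{\nabla W}{\nabla\sigma}_b=-\tu\ip{\nabla\tau}{\nabla\sigma}=|\nabla\tau|^2+\sigma\ip{\nabla\tu}{\nabla\tau}=\sigma\big(\tu+\tu(z)-W\big).\qedhere
\end{equation*}
\end{proof}

\section{A lower bound of the support function}\label{sec:3}
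\subsection{A weighted gradient estimate}
For $z\in\Sn$ let
\begin{equation*}
d_z=\sup\{|x-z|:x\in\Sn,\ u(x)<u(z)\text{ or }u(x)=0\},
\end{equation*}
with $d_z=0$ if this set is empty.

\begin{lem}\label{gradient}
Assume (H). Then for all $z\in\Sn$ and $X\in\partial K$,
\begin{equation*}
|\nu(X)-z|^q\leq C\big(W_z(X)+u(z)+d_z^q\big).
\end{equation*}
\end{lem}
\begin{proof}
Take any $H>u(z)+d_z^q$, and let $A\geq2$ be a constant to be chosen. Define
\begin{equation*}
g(\sigma)=\frac q2\log\sigma+A\sqrt\sigma,\qquad\Phi(W)=W+H\big(A-e^{-W/H}\big).
\end{equation*}
For $W\geq0$ we have
\begin{equation}\label{Phi}
W+(A-1)H\leq\Phi\leq W+AH,\qquad1\leq\Phi'\leq2,\qquad\Phi''=-\frac1He^{-W/H}.
\end{equation}
Consider
\begin{equation*}
Q=\frac{\sigma^{q/2}e^{A\sqrt\sigma}}{\Phi(W)}
\end{equation*}
as a function on $\partial K$, by setting $x=\nu(X)$. It is continuous because $\partial K$ is $C^1$. It suffices to prove $Q\leq C$ for some $A=A(n,p,r,\Lambda)$, since we may then let $H$ decrease to $u(z)+d_z^q$.

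Let $Q$ attain its maximum at $X_0$, and put $x_0=\nu(X_0)$. Then $x_0\neq z$. If $u(x_0)<u(z)$ or $u(x_0)=0$, then $\ell^q\leq d_z^q\leq H\leq\Phi$ at $X_0$, and $Q$ is bounded. If $\Phi\geq r\ell/2$ at $X_0$, then $Q$ is bounded as well. So we may assume that
\begin{equation}\label{case}
u(x_0)>0,\qquad u(x_0)\geq u(z),\qquad W\leq\Phi\leq\frac{r\ell}2\leq r .
\end{equation}
In particular $Q$ is a smooth function of $x$ near $x_0$, and at $x_0$
\begin{equation}\label{Theta}
\Theta\geq1,\qquad\Theta\geq2-C\ell .
\end{equation}
In the rest of the proof $C$ does not depend on $A$.

Put $k=\Phi'/\Phi$. At $x_0$ we have the critical equation $g'\nabla\sigma=k\nabla W$. By \eqref{cross},
\begin{equation}\label{norms}
|\nabla\sigma|_b^2=\frac k{g'}\sigma\Theta,\qquad|\nabla W|_b^2=\frac{g'}k\sigma\Theta .
\end{equation}
The second order condition is
\begin{equation*}
0\geq\cL\log Q=g'\cL\sigma+g''|\nabla\sigma|_b^2-k\cL W+\Big(k^2-\frac{\Phi''}\Phi\Big)|\nabla W|_b^2 .
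\end{equation*}
We divide by $k$ and insert \eqref{Ls} and \eqref{norms} to get
\begin{equation}\label{second}
\cL W\geq\frac{g'\tr b^{-1}}{k\tu}-\frac{n\sigma g'}{k\tu}+\Big(\frac{\sigma g''}{g'}+\sigma g'\Big)\Theta-\frac{\Phi\Phi''}{(\Phi')^2}\,\sigma g'\Theta .
\end{equation}
Note that
\begin{equation*}
\sigma g'=\frac{q+A\sqrt\sigma}2\geq1,\qquad\frac{\sigma g''}{g'}=-\frac{q+\frac12A\sqrt\sigma}{q+A\sqrt\sigma}\geq-1 .
\end{equation*}

We estimate the four terms on the right of \eqref{second}. By \eqref{norms}, $\nabla\sigma\neq0$, and so $\tr b^{-1}\geq|\nabla\sigma|_b^2/|\nabla\sigma|^2$. Using \eqref{grads} and \eqref{Theta}, the first term satisfies
\begin{equation*}
\frac{g'\tr b^{-1}}{k\tu}\geq\frac{\sigma\Theta}{\tu|\nabla\sigma|^2}\geq1-C\ell .
\end{equation*}
The second term is at least $-CA\Phi$, since $1/k\leq\Phi$. Because $q\geq2$, the third term is at least
\begin{equation*}
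\frac\Theta2\big(q-2+A\sqrt\sigma\big)\geq q-2-C\ell+\frac A2\sqrt\sigma .
\end{equation*}
By \eqref{Phi}, the fourth term is at least $\frac14(A-1)e^{-W/H}$.

On the left of \eqref{second} we use \eqref{LW}. The term $\beta_\psi(u(z)-W)/u$ is nonpositive if $W\geq H$, and it is always at most $n+1$ by \eqref{case}. Hence
\begin{equation*}
\cL W\leq q-1+C\ell+(n+1)e^{1-W/H}.
\end{equation*}
The terms $q-1$ on the two sides cancel, and we are left with
\begin{equation*}
CA\Phi\geq\frac A2\sqrt\sigma-C\ell+\Big(\frac{A-1}4-(n+1)e\Big)e^{-W/H}.
\end{equation*}
Since $\sqrt\sigma\geq\ell/(2\sqrt\Lambda)$, we can fix $A$ so large that the right hand side is at least $\ell$. Then $\Phi\geq\ell/(CA)$ at $X_0$, and $Q$ is again bounded.
\end{proof}

\begin{thm}\label{lower}
Assume (H), and let $x_*$ be a minimum point of $u$ on $\Sn$. Then
\begin{equation}\label{ulower}
u(x)\geq c|x-x_*|^q\quad\text{for all }x\in\Sn .
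\end{equation}
Moreover, for all $z\in\Sn$ and $X\in\partial K$,
\begin{equation}\label{key}
|\nu(X)-z|^q\leq C\big(W_z(X)+u(z)\big).
\end{equation}
\end{thm}
\begin{proof}
Since $\partial K$ is $C^1$, the set $Z$ is empty or equal to $\{x_*\}$. Thus $d_{x_*}=0$. Given $x\neq-x_*$, choose $X\in\partial K$ with $\nu(X)=(x+x_*)/|x+x_*|$. Then $\ip X{x+x_*}=u(x+x_*)\geq0$, and therefore
\begin{equation*}
W_{x_*}(X)\leq u(x_*)+\ip Xx\leq2u(x).
\end{equation*}
As $\nu(X)$ is equidistant from $x$ and $x_*$, we have $|x-x_*|\leq2|\nu(X)-x_*|$. Lemma \ref{gradient} with $z=x_*$ now gives \eqref{ulower}. The case $x=-x_*$ follows by continuity.

If $u(x)\leq u(z)$, then by \eqref{ulower} both $x$ and $z$ lie within distance $Cu(z)^{1/q}$ of $x_*$. So $d_z^q\leq Cu(z)$, and \eqref{key} follows from Lemma \ref{gradient}.
\end{proof}

For $X,Y\in\partial K$ we have the identity
\begin{equation}\label{sym}
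W_{\nu(Y)}(X)+W_{\nu(X)}(Y)=\ip{X-Y}{\nu(X)-\nu(Y)}.
\end{equation}
Combining it with \eqref{key} for $z=\nu(Y)$, we obtain the estimate mentioned in Remark \ref{rem-range}.

\begin{cor}\label{pointwise}
Let $2-n\leq p<1$, let $f$ be positive and smooth, and let $K$ be a solution of \eqref{lp} with exactly one supporting hyperplane through the origin. Then \eqref{holder} holds whenever $Y$ lies on this hyperplane.
\end{cor}

\section{Higher regularity}\label{sec:4}
In this section $K$ is as in Theorem \ref{main-1}. By Lemma \ref{inradius}, all constants depend only on $n$, $p$ and $\Lambda$. Our aim is to remove the term $u(z)$ from \eqref{key}.

\subsection{Bounds of the sections}
We begin with normals which are far apart.

\begin{lem}\label{far}
There is $h_0=h_0(n,p,\Lambda)>0$ such that $W_z(X)\geq h_0$ whenever $|z-\nu(X)|\geq\frac12$.
\end{lem}
\begin{proof}
Otherwise there are solutions $K_j$ with data $f_j$, points $X_j\in\partial K_j$ and unit vectors $z_j$ such that $|z_j-\nu(X_j)|\geq\frac12$ and $W_{z_j}(X_j)\to0$. Passing to a subsequence, $f_j\to f$ uniformly and $K_j\to K$, where $K$ has interior points by Lemma \ref{inradius}. The surface area measures converge weakly and $u_j^{1-p}\to u^{1-p}$ uniformly, so $K$ solves \eqref{lp}. The bound \eqref{ulower} passes to the limit. Hence $u$ has at most one zero on $\Sn$, and $\partial K$ is $C^1$ by Lemma \ref{known}(i). But $\lim X_j$ has the two distinct normals $\lim z_j$ and $\lim\nu(X_j)$, a contradiction.
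\end{proof}

Fix $X_0\in\partial K$ and use the chart at $x_0=\nu(X_0)$. The affine function $l(y)=\ip{X_0}{x_0+y}$ supports $v$ at $0$, and
\begin{equation}\label{vl}
(v-l)(y)=\sqrt{1+|y|^2}\;W_{z(y)}(X_0).
\end{equation}
The sections of $v$ at $0$ are the convex sets $S_h=\{v-l<h\}$. By Lemma \ref{far}, $S_{h_0}\subset B_1(0)$. On $\overline B_1(0)$ the map $y\mapsto z(y)$ is bi-Lipschitz with absolute constants. The gradient estimate controls every section which contains a point where $v$ is small.

\begin{lem}\label{large}
Let $0<h\leq h_0$. If $\overline S_h$ contains a point $y_1$ with $v(y_1)\leq h$, then $\diam S_h\leq Ch^{1/q}$.
\end{lem}
\begin{proof}
Let $y_2\in S_h$ and $y_3=\frac12(y_1+y_2)$. Choose $X_3\in\partial K$ with $\nu(X_3)=z(y_3)$. Then $l_3(y)=\ip{X_3}{x_0+y}$ supports $v$ at $y_3$, and
\begin{equation*}
W_{z(y_1)}(X_3)\leq(v-l_3)(y_1)+(v-l_3)(y_2)=v(y_1)+v(y_2)-2v(y_3)\leq2h .
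\end{equation*}
The last inequality follows by replacing $v$ with $v-l$. We also have $u(z(y_1))\leq h$. So \eqref{key} gives $|z(y_3)-z(y_1)|^q\leq Ch$, and thus $|y_2-y_1|\leq Ch^{1/q}$.
\end{proof}

The remaining sections are controlled by interior estimates. The barrier below is of the type introduced in \cite{C90a}. The threshold $\beta<2$ also appears in the boundary theory of Savin and Zhang \cite{SZ20}.

\begin{lem}\label{interior}
Let $0<m\leq\min\{v(0),h_0\}$, and suppose that $l>0$ on $S_m$. Then
\begin{equation*}
\diam S_h\leq C\Big(\frac hm\Big)^{1/2}\diam S_m\quad\text{for }0<h\leq m .
\end{equation*}
\end{lem}
\begin{proof}
Let $M=\sup_{S_m}l$. Then $M\geq v(0)\geq m$, so on $S_m$
\begin{equation}\label{vM}
0<l\leq v\leq2M .
\end{equation}
In particular $v$ is smooth on $S_m$. By John's lemma there is an affine map $T$ with $B_1(0)\subset T(S_m)\subset B_n(0)$. The linear part of $T^{-1}$ has norm at most $\diam S_m\leq2$. Put
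\begin{equation*}
V=\frac{(v-l)\circ T^{-1}}m,\qquad s=\frac{l\circ T^{-1}}M,\qquad\Omega_\theta=\{V<\theta\}=T(S_{\theta m}).
\end{equation*}
By \eqref{chart}, on $\Omega_1$ we have
\begin{equation}\label{norm-eq}
\det D^2V=G:=\kappa\,(F\circ T^{-1})\Big(\frac{v\circ T^{-1}}M\Big)^{-\beta},\qquad\kappa=m^{-n}M^{-\beta}|\det T|^{-2}.
\end{equation}
From \eqref{vM} we get $c\kappa\leq G\leq C\kappa s^{-\beta}$. Since $0\leq V\leq1$ on $B_1(0)$, we have $|DV|\leq2$ on $B_{1/2}(0)$. Integrating $G$ over this ball shows that $\kappa\leq C$.

\emph{Step 1: $s\geq c$ on $\Omega_{3/4}$.} The function $s$ is affine and positive on $\Omega_1$, with supremum $1$. Thus $|Ds|\leq1$. If $|Ds|\leq\frac1{4n}$, then $s\geq\frac12$ on $\Omega_1$. Otherwise choose Euclidean coordinates $(t,\xi)\in\R\times\R^{n-1}$ with $t=s/|Ds|$ and $|\xi|\leq n$ on $\Omega_1$. Then $G\leq Ct^{-\beta}$. Since $p>-1$, the number $\varepsilon=(2-\beta)/n$ lies in $(0,1)$. Fix $B$ with $(1-\varepsilon)B-(1+\varepsilon)n^2=1$, and let
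\begin{equation*}
P=1-Nt^\varepsilon\big(B-|\xi|^2\big).
\end{equation*}
The $\xi$-block of $D^2P$ is $2Nt^\varepsilon I$, and
\begin{equation*}
\det D^2P=2^{n-1}N^n\varepsilon\,t^{n\varepsilon-2}\big[(1-\varepsilon)B-(1+\varepsilon)|\xi|^2\big]\geq2^{n-1}N^n\varepsilon\,t^{-\beta}.
\end{equation*}
So $D^2P>0$ in $\Omega_1$, and $\det D^2P>G$ once $N=N(n,p,\Lambda)$ is large. Hence $V-P$ has no interior minimum. As $P\leq1=V$ on $\partial\Omega_1$, we conclude that $V\geq P\geq1-NBt^\varepsilon$. It follows that $t\geq c$, and so $s\geq c$, on $\Omega_{3/4}$.

\emph{Step 2: the interior estimate.} By convexity, $\Omega_{1/2}$ contains a ball of radius $\frac12$. By Step 1, $G\leq C\kappa$ on $\Omega_{3/4}$. Apply Lemma \ref{caff}(i) to $V-\frac34$ on $\Omega_{3/4}$. It gives
\begin{equation*}
\kappa\geq c,\qquad\dist(\Omega_{1/2},\partial\Omega_{3/4})\geq c .
\end{equation*}
The convex function $v\circ T^{-1}/M$ takes values in $[c,2]$ on $\Omega_{3/4}$, so it is $C$-Lipschitz on $\Omega_{1/2}$. By \eqref{norm-eq}, $G$ is $C$-Lipschitz on $\Omega_{1/2}$, and $c\leq G\leq C$ there. Lemma \ref{caff}(ii), applied to $V-\frac12$, shows that $D^2V\geq cI$ on $\Omega_{1/4}$.

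Both $V$ and $DV$ vanish at $T(0)$. Therefore $\diam\Omega_\theta\leq C\theta^{1/2}$ for $\theta\leq\frac14$. For $\frac14\leq\theta\leq1$ this bound is trivial. Taking $\theta=h/m$ and applying $T^{-1}$ proves the lemma.
\end{proof}

\begin{lem}\label{all}
We have $\diam S_h\leq Ch^{1/q}$ for all $0<h\leq h_0$.
\end{lem}
\begin{proof}
If $v(0)=0$, we apply Lemma \ref{large} with $y_1=0$. Suppose that $v(0)>0$, and let
\begin{equation*}
m=\sup\big\{0<h\leq\min\{v(0),h_0\}:\ l>0\text{ on }S_h\big\}.
\end{equation*}
The sections shrink to $\{0\}$ as $h\to0$, because $\partial K$ is $C^1$. So $m$ is well defined and positive, and $l>0$ on $S_m$.

We first prove the bound for $m\leq h\leq h_0$. If $m=h_0$, it follows from $S_{h_0}\subset B_1(0)$. If $m=v(0)$, Lemma \ref{large} applies with $y_1=0$. In the remaining case, the maximality of $m$ gives a point $y_1\in\overline S_m$ with $l(y_1)\leq0$. Then $v(y_1)\leq m$, and Lemma \ref{large} applies again.

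For $h<m$, Lemma \ref{interior} and $q\geq2$ give
\begin{equation*}
\diam S_h\leq C\Big(\frac hm\Big)^{1/2}m^{1/q}\leq Ch^{1/q}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{main-1}}\label{sec:5}
By Lemma \ref{known}, $\partial K$ is $C^1$. We claim that
\begin{equation}\label{final}
W_z(X_0)\geq c|z-\nu(X_0)|^q\quad\text{for all }X_0\in\partial K,\ z\in\Sn .
\end{equation}
If $|z-\nu(X_0)|\geq\frac12$, this is Lemma \ref{far}. Otherwise $z=z(y)$ with $|y|<1$. If $(v-l)(y)\geq h_0$, then \eqref{final} follows from \eqref{vl}. If not, we let $h$ decrease to $(v-l)(y)$ in Lemma \ref{all} and obtain $|y|^q\leq C(v-l)(y)$. By \eqref{vl} this again gives \eqref{final}.

Combining \eqref{final} with \eqref{sym}, we find
\begin{equation*}
c|\nu(X)-\nu(Y)|^q\leq|X-Y|\,|\nu(X)-\nu(Y)| .
\end{equation*}
Since $q-1=n+p-1$, this is \eqref{holder}.\qed

\section{Proof of Theorem \ref{main-2}}\label{sec:6}
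\subsection{Proof of (i)}
We use the penalised variational scheme of \cite{CW06,BBCY19}. The new ingredient is that Theorem \ref{lower} applies uniformly to the penalised solutions. Let $\varphi(t)=t^p/p$ if $p\neq0$ and $\varphi(t)=\log t$ if $p=0$. For $0<\epsilon\leq1$ put
\begin{equation*}
\varphi_\epsilon(t)=\varphi(t)-\epsilon t^{-n},\qquad\psi_\epsilon(t)=\varphi_\epsilon'(t)=t^{p-1}+n\epsilon t^{-n-1}.
\end{equation*}
Then $\beta\leq-t\psi_\epsilon'/\psi_\epsilon\leq n+1$. In this subsection the constants depend on $n$, $p$ and $f$, but not on $\epsilon$.

For a convex body $L$ with support function $u_L$, define
\begin{equation*}
J_\epsilon(L)=\max_{\xi\in\operatorname{int}L}\int_{\Sn}f\,\varphi_\epsilon\big(u_L-\ip\xi x\big)\,d\mu .
\end{equation*}
The integral is strictly concave in $\xi$. If $\xi\in\partial L$ has normal $z$, then $u_L-\ip\xi x\leq|x-z|\diam L$, and $|x-z|^{-n}$ is not integrable on $\Sn$. By Fatou's lemma the integral tends to $-\infty$ as $\xi\to\partial L$. So there is a unique maximum point $\xi(L)$. By concavity, $\xi(L)$ and $J_\epsilon(L)$ are continuous in $L$.

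We minimise $J_\epsilon$ among bodies of volume one. For the ball $B$ of volume one we have
\begin{equation*}
J_\epsilon(B)\leq\varphi(\diam B)\int_{\Sn}f\,d\mu,
\end{equation*}
and the right hand side is negative if $p<0$. Let $|L|=1$, and translate $L$ so that its John ellipsoid $E$ is centred at $o$. Then $|E|\geq c$. Hence $\int u_E^{-n-1}d\mu\leq C$, and $u_E\geq c|\ip xe|\diam L$ for some $e\in\Sn$. By H\"older's inequality, $\int u_E^{-s}d\mu\to0$ as $\diam L\to\infty$, for each $0<s<n+1$. Consequently the lower bound $\int f\varphi_\epsilon(u_E)\,d\mu$ for $J_\epsilon(L)$ tends to $+\infty$ if $p\geq0$ and to $0$ if $p<0$, uniformly in $\epsilon$. By Blaschke's selection theorem there is a minimiser $K_\epsilon$, and $\diam K_\epsilon\leq C$. We translate it so that $\xi(K_\epsilon)=o$, and write $u>0$ for its support function.

For $\zeta\in C(\Sn)$ and small $t$, let $L_t$ be the Wulff shape of $u+t\zeta$. Put $\rho_t=|L_t|^{-1/(n+1)}$ and $\xi_t=\xi(\rho_tL_t)$. Then $\xi_t\to o$, and $\frac d{dt}|L_t|=\int\zeta\,dS_{K_\epsilon}$ at $t=0$ by Aleksandrov's lemma \cite{S14}. Since $u_{L_t}\leq u+t\zeta$, we have
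\begin{equation*}
\int f\varphi_\epsilon\big(u-\ip{\xi_t}x\big)d\mu\leq J_\epsilon(K_\epsilon)\leq J_\epsilon(\rho_tL_t)\leq\int f\varphi_\epsilon\big(\rho_t(u+t\zeta)-\ip{\xi_t}x\big)d\mu .
\end{equation*}
We divide the difference of the outer terms by $t$, let $t\downarrow0$, and do the same for $-\zeta$. This yields
\begin{equation}\label{EL}
\lambda_\epsilon\,dS_{K_\epsilon}=f\psi_\epsilon(u)\,d\mu,\qquad\lambda_\epsilon=\frac1{n+1}\int_{\Sn}fu\,\psi_\epsilon(u)\,d\mu .
\end{equation}
By Lemma \ref{known}, $u$ is smooth. So $K_\epsilon$ satisfies (H), with $f/\lambda_\epsilon$ in place of $f$ and with $r$ and $\Lambda$ independent of $\epsilon$. Theorem \ref{lower} provides $x_\epsilon\in\Sn$ with
\begin{equation}\label{unif}
u(x)\geq c|x-x_\epsilon|^q .
\end{equation}

By \eqref{EL}, $c\leq\int f\psi_\epsilon(u)\,d\mu=\lambda_\epsilon|\partial K_\epsilon|\leq C\lambda_\epsilon$. Splitting the integral for $\lambda_\epsilon$ at the level $u=\delta$ gives $\lambda_\epsilon\leq C\delta\lambda_\epsilon+C_\delta$. Hence $c\leq\lambda_\epsilon\leq C$, and in particular $\epsilon\int u^{-n-1}d\mu\leq C$. The same splitting shows that
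\begin{equation*}
\epsilon\int_{\Sn}u^{-n-p}\,d\mu\leq C\delta^{1-p}+C\epsilon\delta^{-n-p}\quad\text{for every }\delta>0,
\end{equation*}
so the left hand side tends to zero with $\epsilon$. Now \eqref{EL} can be written as
\begin{equation*}
\lambda_\epsilon u^{1-p}\,dS_{K_\epsilon}=f\big(1+n\epsilon u^{-n-p}\big)\,d\mu .
\end{equation*}
Along a subsequence, $K_\epsilon$ converges to a body of volume one with $\lambda u^{1-p}dS=f\,d\mu$ for some $\lambda>0$. A dilate of this body solves \eqref{lp}. By \eqref{unif}, its support function has at most one zero on $\Sn$.\qed

\subsection{Proof of (ii)}
Suppose that $Z$ has two points. They are not antipodal, so $Z$ contains an arc. In a chart at its midpoint, write $y=(y_1,y')\in\R\times\R^{n-1}$. We may assume that $v(y_1,0)=0$ for $|y_1|\leq2\delta$, and then $0\leq v\leq\Lambda|y'|$ for these $y_1$. By \eqref{lp}, $Z$ has measure zero. So almost everywhere in $\{|y_1|<\delta,\ |y'|<\delta\}$ the function $v$ is smooth and
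\begin{equation*}
v_{11}\det D^2_{y'}v\geq\det D^2v\geq c|y'|^{-\beta}.
\end{equation*}
Convexity in $y_1$ gives $\int_{-\delta}^\delta v_{11}\,dy_1\leq C|y'|$. Hence $\int_{-\delta}^\delta v_{11}^{-1}dy_1\geq c/|y'|$ by the Cauchy--Schwarz inequality. Also $\int\det D^2_{y'}v\,dy'\leq C$ on each slice, since $v$ is Lipschitz. Therefore
\begin{equation*}
C\geq\iint\det D^2_{y'}v\,dy_1\,dy'\geq c\int_{|y'|<\delta}|y'|^{-\beta-1}\,dy' .
\end{equation*}
The last integral diverges if $\beta\geq n-2$, that is, if $p\leq3-n$.\qed

\subsection{Proof of (iii)}
We apply Perron's method, in the spirit of Mooney's constructions \cite{M21}, to a local subsolution from \cite[Section 3]{BBC20}. Here $n\geq3$ and $a=\frac12(n+p-1)>1$. We use the chart at the north pole. For small $\eta_0>0$, the function
\begin{equation*}
v_1=|y'|+|y'|^a(1+\eta_0y_1^2)
\end{equation*}
is convex on $\overline B_1(0)$. Off the axis it satisfies, by direct computation,
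\begin{equation*}
\det D^2v_1\geq2a\eta_0|y'|^{2a-2}\big(a-1-(1+a)\eta_0y_1^2\big)|y'|^{2-n}\geq c|y'|^{-\beta}.
\end{equation*}
The function $v_2=v_1+(|y_1|-\frac14)_+$ vanishes exactly on a segment, which corresponds to an arc $\Gamma\subset\Sn$. Let $u_2$ be the homogeneous extension of $v_2$ to the cone over $B_1(0)$. Let $u_3(x)=N(|x|-\frac{\sqrt5}2x_{n+1})$, which is the support function of a ball of radius $N$. For large $N$ we have $u_3>u_2$ near $|y|=1$. So the function $\underline u$, equal to $\max\{u_2,u_3\}$ in the cone and to $u_3$ elsewhere, is the support function of a convex body. It is nonnegative, and on $\Sn$ it vanishes exactly on $\Gamma$.

Choose a smooth $\chi:\Sn\to[0,1]$ with $\chi=0$ near $\Gamma$ and $\chi=1$ where $\dist(x,\Gamma)\geq\frac12$. Consider the equation
\begin{equation}\label{perron}
\det(\nabla^2w+wI)=\eta\,w^{-\beta}\big(1+\chi w^{n+\beta+1}\big)\quad\text{on }\Sn\setminus\Gamma .
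\end{equation}
For small $\eta>0$, $\underline u$ is a viscosity subsolution. Indeed, let a smooth function touch $\underline u$ from above at a point outside $\Gamma$. If $\underline u=u_3$ at that point, then $\underline u\geq c$ there and the determinant is at least $N^n$. If $\underline u=u_2$, then the point is off the axis, and the determinant is at least $c|y'|^{-\beta}\geq cv_2^{-\beta}$.

Let $\mathcal S$ be the set of support functions $w\geq\underline u$ which vanish on $\Gamma$ and are viscosity subsolutions of \eqref{perron}. If $w\in\mathcal S$ has maximum $R$ at $x\in\Sn$, then $w$ is $R$-Lipschitz, so $\dist(x,\Gamma)\geq1$. Testing with the constant $R$ gives $R^n\geq\eta R^{n+1}$. Thus $\mathcal S$ is bounded, and $u=\sup\mathcal S$ belongs to $\mathcal S$.

The function $u$ is also a supersolution. Otherwise, in a chart at some point outside $\Gamma$, a uniformly convex strict subsolution $\phi$ would touch $v$ from below. We could then replace $v$ locally by $\max\{v,\phi+\delta_1-\delta_2|y|^2\}$, with $0<\delta_1\ll\delta_2\ll1$, and obtain a larger element of $\mathcal S$.

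A viscosity solution with a positive continuous right hand side is an Aleksandrov solution \cite{G16}. So the body with support function $u$ solves \eqref{lp} with $f=\eta(1+\chi u^{n+\beta+1})$. By Lemma \ref{known}(ii), $u$ is smooth off $\Gamma$. Since $\chi=0$ near $\Gamma$, the function $f$ is positive and smooth on $\Sn$. Finally, $Z=\Gamma$ has more than one point.\qed

\medskip
Corollary \ref{cor1} follows from Theorems \ref{main-1} and \ref{main-2} together with the example in Theorem A.

\end{document}
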